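\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\bar{v}}
\newcommand{\Dv}{\mathcal{D}^{\bar{v}}}

\begin{document}

\title[Singular Gelfand-Tsetlin modules with relations]
{A short construction of singular Gelfand-Tsetlin modules of quantum $\gl_n$
with admissible relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Futorny, Ramirez and Zhang that attaches
a $U_q(\gl_n)$-module to an admissible set of relations and a tableau with one
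further singular pair. The only input is the existence of generic
Gelfand-Tsetlin modules. The relations are handled by counting zeros and poles,
and the singular pair by the fact that an odd function vanishes at the origin.
The same proof applies to $\gl_n$.
\end{abstract}

\maketitle

\section{Introduction}

The formulas of Gelfand and Tsetlin \cite{GT} define a module for every generic
tableau, both for $\gl_n$ \cite{DFO} and for $U_q(\gl_n)$ \cite{MT},
\cite{FRZ1}. When two entries of a row differ by an integer, their denominators
can vanish. One remedy is to keep only the tableaux that satisfy an admissible
set of relations $\cC$ \cite{FRZ}, \cite{FRZ2}. Another is to adjoin derivative
tableaux \cite{FGR}. Futorny, Ramirez and Zhang showed that the two can be used
together: every $(1,\cC)$-singular tableau $T(\ov)$ gives a module
$V_\cC(T(\ov))$ with an explicit action \cite[Theorem 4.7]{FRZ3}. Their proof
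checks the defining relations of $U_q(\gl_n)$ on both kinds of tableaux. It
rests on \cite[Theorem 3.9]{FRZ2}, which is proved by another case-by-case
check.

For $\cC=\emptyset$ shorter constructions are known. Zadunaisky \cite{Za}
obtains the modules of \cite{FGR} as fibers of a lattice in a family of generic
modules, by computing the action of the generators on a basis of the lattice.
Vishnyakova \cite{Vi} and Early, Mazorchuk and Vishnyakova \cite{EMV} control
the poles through the symmetry of the formulas, and Hartwig \cite{H} extends
this method to the quantum case. These constructions do not include the
truncation by $\cC$.

In this paper we derive \cite[Theorem 4.7]{FRZ3} from the generic modules alone,
in two steps. First, we reprove \cite[Theorem 3.9]{FRZ2} by one count, valid for
all defining relations at once: each term discarded by the truncation has more
zeros than poles (Theorem \ref{thm-rel}). Second, we realize $V_\cC(T(\ov))$ as
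$N/t^2N$, where $N$ is the space of odd holomorphic vectors in a family of
modules with parameter $t$ (Theorem \ref{thm-main}). Neither step requires an
identity between the Gelfand-Tsetlin coefficients other than their symmetry.

Limits of generic tableaux are already used in the individual cases of
\cite{FRZ2}; what we add is the count that replaces the cases. The property
behind it (Lemma \ref{lem-walls}) is analogous to the homogeneity condition of
Kleshchev and Ram \cite{KR}. The second step is a basis-free, one-variable form
of the lattice of \cite{Za}, whose stability we obtain from the symmetry idea of
\cite{Vi}, \cite{EMV}.

Using in addition the known eigenvalues of the Gelfand-Tsetlin subalgebra on the
modules of \cite{FRZ2}, we then recover the Gelfand-Tsetlin structure and the
irreducibility criterion of \cite[Theorems 4.11, 4.12]{FRZ3} (Theorem
\ref{thm-GT}). The last section treats $\gl_n$ (Theorem \ref{thm-gl}). The
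classification statement \cite[Theorem 5.2]{FRZ3} is not considered here.

\section{Preliminaries}

Fix $n\geq2$, a number $q\in\CC^\times$ that is not a root of unity (as in
\cite{FRZ2}), and a value of $\ln q$. Put
\[
[x]_q=\frac{q^x-q^{-x}}{q-q^{-1}},\qquad \Lambda=\{x\in\CC\mid q^{2x}=1\}.
\]
The function $[x]_q$ is odd and entire. Its zeros are simple and form the
countable group $\Lambda$, denoted $\frac{1(q)}{2}$ in \cite{FRZ3}. We write
$x\equiv y$, $x\geq y$, $x>y$ if $x-y$ lies in $\Lambda$,
$\ZZ_{\geq0}+\Lambda$, $\ZZ_{>0}+\Lambda$, respectively. Since
$\ZZ\cap\Lambda=0$, these symbols obey the usual rules on each coset of
$\ZZ+\Lambda$.

Let $P=\bigoplus_{r=1}^n\ZZ\epsilon_r$, with the $\epsilon_r$ orthonormal, and
let $\alpha_r=\epsilon_r-\epsilon_{r+1}$. The algebra $U_q=U_q(\gl_n)$ has
generators $e_r,f_r$ $(1\leq r<n)$ and $q^h$ $(h\in P)$, and defining relations
\begin{equation}\label{eq-def}
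\begin{gathered}
q^0=1,\qquad q^hq^{h'}=q^{h+h'},\qquad
e_rf_s-f_se_r=\delta_{rs}\frac{q^{\alpha_r}-q^{-\alpha_r}}{q-q^{-1}},\\
q^he_rq^{-h}=q^{\langle h,\alpha_r\rangle}e_r,\qquad
q^hf_rq^{-h}=q^{-\langle h,\alpha_r\rangle}f_r,\\
g_r^2g_s-[2]_q\,g_rg_sg_r+g_sg_r^2=0\quad(|r-s|=1),\\
g_rg_s=g_sg_r\quad(|r-s|>1),
\end{gathered}
\end{equation}
where $g$ stands for $e$ or $f$.

\subsection{Generic Gelfand-Tsetlin modules}

A \emph{position} is a pair $a=(r,s)$ with $1\leq s\leq r\leq n$. Its row is
$|a|=r$. A \emph{tableau} $T(L)$ is given by a complex vector $L=(l_a)$ indexed
by the positions. Let $\delta^a$ be the standard basis vectors, and let $\cZ$ be
the lattice spanned by the $\delta^a$ with $|a|<n$. For $|a|=r<n$ set
\[
\phi_a^{\pm}(L)=\mp\,
\frac{\prod_{|b|=r\pm1}[l_b-l_a]_q}{\prod_{|b|=r,\ b\neq a}[l_b-l_a]_q}.
\]
The \emph{Gelfand-Tsetlin formulas} are
\begin{equation}\label{eq-GT}
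\begin{gathered}
e_rT(L)=\sum_{|a|=r}\phi_a^+(L)\,T(L+\delta^a),\qquad
f_rT(L)=\sum_{|a|=r}\phi_a^-(L)\,T(L-\delta^a),\\
q^{\epsilon_r}T(L)=q^{\mu_r(L)}T(L),\qquad
\mu_r(L)=r+\sum_{|a|=r}l_a-\sum_{|a|=r-1}l_a .
\end{gathered}
\end{equation}
A tableau is \emph{generic} if $l_a-l_b\notin\ZZ+\Lambda$ for all $a\neq b$ with
$|a|=|b|<n$. It is \emph{critical} if $l_a\equiv l_b$ for some such pair.

\begin{theorem}[{\cite[Theorem 2]{MT}, \cite[Theorem 5.2]{FRZ1}}]
\label{thm-generic}
If $T(L)$ is generic, then \eqref{eq-GT} defines a $U_q$-module with basis
$T(L+z)$, $z\in\cZ$.
\end{theorem}

\section{Modules defined by admissible sets of relations}

\subsection{Admissible sets}

A \emph{relation} is an arrow $a\to b$ between positions in adjacent rows, or
between two distinct positions of row $n$. A tableau $T(L)$ \emph{satisfies}
$a\to b$ if
\[
l_a>l_b\ \text{ when }|a|<|b|,\qquad l_a\geq l_b\ \text{ when }|a|\geq|b|,
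\]
and \emph{violates} it otherwise. A set of relations $\cC$ is thus a directed
graph on the set of all positions. Its \emph{components} are those of the
underlying undirected graph.

\begin{definition}\label{def-adm}
The set $\cC$ is \emph{admissible} if the following hold whenever $a=(r,s)$ and
$b=(r,s')$, with $s<s'$, lie in one component.
\begin{itemize}
\item[(i)] If $r=n$, then $\cC$ contains a chain $a\to\dots\to b$.
\item[(ii)] If $r<n$, then $\cC$ contains either
\begin{gather*}
a\to(r+1,m)\to b\ \text{ and }\ a\to(r-1,m')\to b\quad\text{for some }m,m',\\
\text{or}\quad a\to(r+1,m)\ \text{ and }\ (r+1,m')\to b\quad
\text{for some }m<m'.
\end{gather*}
\item[(iii)] $\cC$ contains no chain from $b$ to $a$, and no pair
$a\to(r-1,m')$, $(r-1,m)\to b$ with $m<m'$.
\end{itemize}
\end{definition}

\begin{remark}
This is \cite[Definition 3.3]{FRZ3}, with the standing convention of
\cite[\S4.2]{FRZ} made explicit in (i): top row positions in one component are
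comparable. Without that convention the formulas need not be defined. For
instance, when $n=3$ the relations $(2,1)\to(3,1)$, $(3,2)\to(2,2)$,
$(2,1)\to(1,1)$, $(2,2)\to(1,1)$ allow $l_{21}=l_{22}$. Condition (iii) is not
needed for Theorems \ref{thm-rel} and \ref{thm-main}.
\end{remark}

From now on $\cC$ is admissible. A tableau $T(L)$ is a
\emph{$\cC$-realization} if it satisfies the relations of $\cC$ and
\begin{equation}\label{eq-real}
|a|=|b|<n,\quad l_a-l_b\in\ZZ+\Lambda\quad\Longrightarrow\quad
a,b\text{ lie in one component.}
\end{equation}
Fix a $\cC$-realization $T(L)$ and put
\[
B=\{z\in\cZ\mid T(L+z)\text{ satisfies the relations of }\cC\}.
\]
A \emph{wall} is a relation between adjacent rows, not necessarily in $\cC$,
that is satisfied by $T(L+z)$ for all $z\in B$. Shifts in $\cZ$ fix the top row,
so for $z\in\cZ\setminus B$ the tableau $T(L+z)$ violates at least one wall.

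\begin{lemma}\label{lem-walls}
Let $a=(r,s)$ and $b=(r,s')$ lie in one component, with $s<s'$ and $r<n$. Then
there are walls $a\to c\to b$ and $a\to c'\to b$ with $c\neq c'$. Consequently,
$l_a+z_a>l_b+z_b$ for all $z\in B$, and every critical tableau $T(L+z)$,
$z\in\cZ$, violates at least two walls.
\end{lemma}

\begin{proof}
A chain of walls $a\to c\to b$ contains one strict inequality. Any tableau that
satisfies it therefore has a greater entry at $a$ than at $b$.

We find the walls by descending induction on $r$. The first alternative in
Definition \ref{def-adm}(ii) provides them directly. In the second, take
$c=(r+1,m)$ and $c'=(r+1,m')$. For $z\in B$ we have
\[
l_a+z_a>l_c+z_c\geq l_{c'}+z_{c'}\geq l_b+z_b,
\]
where the middle inequality holds by induction, or by Definition
\ref{def-adm}(i) if $r+1=n$. So all four relations are walls.

If $T(L+z)$ is critical, its two congruent entries lie in one component by
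\eqref{eq-real}. It then violates a wall in each of the two chains.
\end{proof}

\subsection{The truncated formulas}

Let $V_\cC(T(L))$ be the vector space with basis $T(L+z)$, $z\in B$. None of
these tableaux is critical. Hence the generators act on this space by the
\emph{truncated formulas}: these are \eqref{eq-GT}, with the terms $T(L+z)$,
$z\notin B$, omitted.

\begin{theorem}\label{thm-rel}
The truncated formulas make $V_\cC(T(L))$ a $U_q$-module.
\end{theorem}

\begin{proof}
Choose a vector $\xi$ with pairwise distinct entries. For $t$ outside a
countable set $T(L+t\xi)$ is generic, so Theorem \ref{thm-generic} applies to
it. Let $w$ be a monomial occurring in \eqref{eq-def}, and let $z,z'\in B$. The
coefficient of $T(L+t\xi+z')$ in $w\,T(L+t\xi+z)$ is a sum over paths in $\cZ$
from $z$ to $z'$, in which each letter $e_r$ or $f_r$ makes a step
$\pm\delta^a$ in row $r$. Each path contributes the product of the corresponding
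coefficients in \eqref{eq-GT}, which we call its weight.

The weights of the paths inside $B$ are holomorphic at $t=0$, and their values
there add up to the matrix coefficient of $w$ for the truncated formulas. It
suffices to show that \emph{the weight of a path that leaves $B$ vanishes at
$t=0$}, since the relations \eqref{eq-def} then pass to the limit. Each bracket
in a weight has the form $[\alpha+\beta t]_q$ with $\beta\neq0$. At $t=0$ it has
a simple zero if $\alpha\equiv0$, and is nonzero otherwise.

\emph{Each wall violated along the path gives a zero of the numerator.} Let the
wall join $a$ and $b$, where $|a|=|b|+1$. Along the path, at $t=0$, the entry at
$a$ minus the entry at $b$ is congruent to an integer $d$, which changes by at
most $1$ in each step. The wall says either $d\geq0$ or $d<0$. It holds at both
ends and fails in between, so in either case some step takes $d$ from $0$ to
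$-1$. That step raises $b$ or lowers $a$. The numerator of its coefficient,
$\phi_b^+$ or $\phi_a^-$, contains the bracket of the pair $a,b$, and this
bracket vanishes at $t=0$. Distinct walls join distinct pairs, so they give
distinct factors.

\emph{The denominator has at most a simple zero.} The denominator of a step
depends only on the row in which the step is made. For the first step in a row
it is nonzero at $t=0$, because $T(L+z)$ is not critical. For the monomials in
\eqref{eq-def}, at most one step is not the first in its row. Only one entry of
that row has moved before this step, so the row has at most one pair of
congruent entries.

Now take a path that leaves $B$. If its denominator does not vanish, we are
done, because the path violates a wall. If the denominator vanishes, the path
meets a critical tableau and violates two walls by Lemma \ref{lem-walls}. The
weight then vanishes to order at least $2-1$.
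\end{proof}

\section{Singular Gelfand-Tsetlin modules}

\begin{definition}
A tableau $T(\ov)$ is \emph{$(1,\cC)$-singular} if it satisfies the relations of
$\cC$, condition \eqref{eq-real} fails for exactly one pair $\{(k,i),(k,j)\}$,
and neither position of this \emph{singular pair} occurs in a relation of $\cC$.
\end{definition}

Fix such a tableau, normalized as in \cite{FRZ3} by $\ov_{ki}=\ov_{kj}$ (see
also Remark \ref{rem-sign}). Let $\tau$ exchange the coordinates $(k,i)$ and
$(k,j)$. Define $B$ as before, with $\ov$ in place of $L$. It is stable under
$\tau$. The space $V=V_\cC(T(\ov))$ is spanned by symbols $T(\ov+z)$ and
$\D T(\ov+z)$, $z\in B$, subject to
\begin{equation}\label{eq-ident}
T(\ov+\tau z)=T(\ov+z),\qquad \D T(\ov+\tau z)=-\D T(\ov+z).
\end{equation}
Let $B_{\geq}$ and $B_>$ be the subsets of $B$ where $z_{ki}\geq z_{kj}$ and
$z_{ki}>z_{kj}$, respectively. The $T(\ov+z)$ with $z\in B_\geq$ and the
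$\D T(\ov+z)$ with $z\in B_>$ form a basis of $V$.

Let $\cO$ be the ring of germs of holomorphic functions at $t=0$, and let $K$ be
its field of fractions. Put
\[
v=v(t)=\ov+t(\delta^{ki}-\delta^{kj}),\qquad x=v_{ki},\quad y=v_{kj},\qquad
p=[x-y]_q=[2t]_q,
\]
and consider the free modules
\[
M=\bigoplus_{z\in B}K\,T(v+z)\ \supset\ M_0=\bigoplus_{z\in B}\cO\,T(v+z).
\]
For $t$ outside a countable set, $T(v(t))$ is a $\cC$-realization with the same
set $B$. By Theorem \ref{thm-rel}, the truncated formulas therefore define a
$K$-linear action of $U_q$ on $M$. Define a surjective $\CC$-linear map
$\Dv\colon M_0\to V$ by
\[
\Dv\bigl(\psi\,T(v+z)\bigr)=\Dv(\psi)\,T(\ov+z)+\psi(0)\,\D T(\ov+z),\qquad
\Dv(\psi)=\frac{\psi'(0)}{p'(0)}.
\]
Since $d/dt=\partial_x-\partial_y$ and $1/p'(0)=(q-q^{-1})/(4\ln q)$, this is
the map $\Dv$ of \cite{FRZ3}, which depends only on the restriction of a
function of $x,y$ to the line $v(t)$.

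\subsection{Module structure on $V_\cC(T(\ov))$}

We need two properties of $M$. The first concerns poles. Let $z\in B$. By Lemma
\ref{lem-walls} and the uniqueness of the singular pair, two entries of
$T(\ov+z)$ in a row $r<n$ are congruent only if they form the singular pair and
$z=\tau z$. The corresponding bracket for $T(v+z)$ is then $\pm p$. So for every
generator $g$,
\begin{equation}\label{eq-poles}
p\,gT(v+z)\in M_0,\qquad\text{and}\qquad gT(v+z)\in M_0\ \text{ if }z\neq\tau z.
\end{equation}

The second is symmetry. The truncated formulas are invariant under $\tau$, and
$\tau(v(-t)+z)=v(t)+\tau z$. Hence the $\CC$-linear involution
\[
\sigma\bigl(\psi(t)\,T(v+z)\bigr)=\psi(-t)\,T(v+\tau z)
\]
of $M$ commutes with $U_q$. It preserves $M_0$, and \eqref{eq-ident} gives
$\Dv\sigma=-\Dv$.

We can now prove the main result.

\begin{theorem}\label{thm-main}
The space $V_\cC(T(\ov))$ has a $U_q$-module structure such that
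\begin{equation}\label{eq-main}
u\,\Dv(F)=\Dv(uF)\qquad\text{whenever }u\in U_q\text{ and }F,\,uF\in M_0 .
\end{equation}
In particular, for every generator $g$ and all $z,z'\in B$ with
$z'\neq\tau z'$,
\begin{align*}
g\,T(\ov+z)&=\Dv\bigl([x-y]_q\,gT(v+z)\bigr),\\
g\,\D T(\ov+z')&=\Dv\bigl(gT(v+z')\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Let $N=\{F\in M_0\mid\sigma F=-F\}$. Take $F=\sum\psi_zT(v+z)\in N$, so that
$\psi_{\tau z}(t)=-\psi_z(-t)$. If $z=\tau z$, then $\psi_z$ is odd, hence
divisible by $p$. By \eqref{eq-poles} we get $gF\in M_0$ for every generator
$g$. As $g$ commutes with $\sigma$, it follows that $N$ is a $U_q$-submodule of
$M$. So is $t^2N\subset N$.

The terms of $F$ indexed by $z$ and $\tau z$ have the same image under $\Dv$.
Thus, in the basis of $V$,
\[
\Dv(F)=\sum_{z=\tau z}\Dv(\psi_z)\,T(\ov+z)
+2\sum_{z\in B_>}\bigl(\Dv(\psi_z)\,T(\ov+z)+\psi_z(0)\,\D T(\ov+z)\bigr).
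\]
This vanishes exactly when every $\psi_z$ is divisible by $t^2$, that is, when
$F\in t^2N$.

For an arbitrary $F\in M_0$, the vector $F^-=\frac12(F-\sigma F)$ lies in $N$
and $\Dv(F^-)=\Dv(F)$. Hence $\Dv$ induces a linear isomorphism $N/t^2N\to V$,
and we use it to make $V$ a $U_q$-module. If $F,uF\in M_0$, then
\[
u\,\Dv(F)=u\,\Dv(F^-)=\Dv(uF^-)=\Dv\bigl((uF)^-\bigr)=\Dv(uF).
\]
By \eqref{eq-poles} this applies to $u=g$ with $F=p\,T(v+z)$ or $F=T(v+z')$,
which gives the two formulas.
\end{proof}

\begin{remark}\label{rem-sign}
Without the normalization, a shift in $\cZ$ gives
$\ov_{ki}-\ov_{kj}=\lambda\in\Lambda$. Translation by
$\lambda(\delta^{ki}-\delta^{kj})$ multiplies $\phi_a^\pm$ by $q^\lambda=\pm1$
for $a$ in the singular pair, and fixes the other coefficients in \eqref{eq-GT}.
So the same proof applies once the sign $q^{\lambda(z_{ki}+z_{kj})}$ is inserted
in \eqref{eq-ident} and in the definition of $\sigma$.
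\end{remark}

\subsection{The Gelfand-Tsetlin subalgebra and irreducibility}

Let $\Gamma_q\subset U_q$ be generated by the centers of $U_q(\gl_r)$,
$1\leq r\leq n$. A \emph{Gelfand-Tsetlin module} is a finitely generated module
that is the direct sum of its generalized $\Gamma_q$-eigenspaces. In this
subsection only, we use one more known result, which is also an input of
\cite{FRZ3}.

\begin{theorem}[{\cite[Theorem 4.1]{FRZ2}}]\label{thm-eigen}
Let $T(L)$ be a $\cC$-realization. The standard generators $c_{rs}$
$(1\leq r\leq n$, $0\leq s\leq r)$ of $\Gamma_q$ act on $V_\cC(T(L))$ by
$c_{rs}T(L+z)=\gamma_{rs}(L+z)T(L+z)$, where
\[
\gamma_{rs}(L)=\kappa_{rs}\,q^{-l_{r1}-\dots-l_{rr}}\,
\mathsf e_s(q^{2l_{r1}},\dots,q^{2l_{rr}}).
\]
Here $\mathsf e_s$ is the elementary symmetric polynomial of degree $s$, and
$\kappa_{rs}\neq0$ does not depend on $L$.
\end{theorem}

For $z\in B$ let $V_z$ be the span of $T(\ov+z)$ and $\D T(\ov+z)$.

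\begin{lemma}\label{lem-Gamma}
The two formulas of Theorem \ref{thm-main} also hold for $g=c_{rs}$, so that
\begin{align*}
c_{rs}T(\ov+z)&=\gamma_{rs}(\ov+z)\,T(\ov+z),\\
c_{rs}\D T(\ov+z)&=\gamma_{rs}(\ov+z)\,\D T(\ov+z)
+\Dv\bigl(\gamma_{rs}(v+z)\bigr)\,T(\ov+z).
\end{align*}
The generalized $\Gamma_q$-eigenspaces of $V$ are the $V_z$, $z\in B_\geq$. The
only nonzero $\Gamma_q$-submodules of $V_z$ are $\CC\,T(\ov+z)$ and $V_z$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-eigen}, $c_{rs}$ multiplies $T(v+z)\in M$ by
$\gamma_{rs}(v+z)\in\cO$. The formulas follow from \eqref{eq-main}.

The numbers $\gamma_{rs}(\ov+z)$ determine each row of $\ov+z$ as a multiset
modulo $\Lambda$. The entries of a row $r<n$ that lie in one coset of
$\ZZ+\Lambda$ either form the singular pair or, by Lemma \ref{lem-walls}, are
strictly decreasing. So the eigenvalues determine $z$ up to $\tau$.

Finally, $\Dv(\gamma_{k1}(v+z))$ is a nonzero multiple of
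$q^{2z_{ki}}-q^{2z_{kj}}$. Thus $c_{k1}$ acts on $V_z$ by a Jordan block of size
$2$ when $z\neq\tau z$.
\end{proof}

For $z,z'\in B$, write $z\sim z'$ if $T(\ov+z)$ and $T(\ov+z')$ satisfy the same
relations. Note that if two entries in adjacent rows differ by an element of
$\ZZ+\Lambda$, exactly one of the two relations between them holds. The next
lemma adapts the argument of \cite[Theorem 4.5]{FRZ2}.

\begin{lemma}\label{lem-move}
Let $z\sim z'$.
\begin{itemize}
\item[(i)] If $z,z'\in B_\geq$, then $T(\ov+z')\in U_q\,T(\ov+z)$.
\item[(ii)] If $z,z'\in B_>$, then $\D T(\ov+z')\in U_q\,\D T(\ov+z)$.
\item[(iii)] If $z=\tau z$ and $z'=z+\delta^{ki}$, then
$\D T(\ov+z')\in U_q\,T(\ov+z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $z'=z\pm\delta^a$. Let $g$ be the generator that makes this
step, and let $\phi=\phi_a^\pm(v+z)$. The numerator of $\phi$ is nonzero at
$t=0$, since otherwise the step would destroy a relation satisfied by
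$T(\ov+z)$. By Lemma \ref{lem-Gamma}, a submodule contains the
$V_{z'}$-component of each of its vectors. It contains all of $V_{z'}$ if such a
component is not a multiple of $T(\ov+z')$.

Assume that $z=\tau z$ and that $a$ belongs to the singular pair. Then $p\phi$
is a unit of $\cO$. As $p\,gT(v+z)\in N$, the $V_{z'}$-component of $gT(\ov+z)$
is $2\Dv(p\phi\,T(v+z'))$. It involves $\D T(\ov+z')\neq0$ with a nonzero
coefficient.

In all other cases $\phi$ is a unit of $\cO$, and $z'$ is the only element of
$\{z',\tau z'\}$ that occurs in $gT(v+z)$. The $V_{z'}$-component of $gT(\ov+z)$
is $\phi(0)T(\ov+z')$. For $z\neq\tau z$, that of $g\D T(\ov+z)$ is
$\phi(0)\D T(\ov+z')+\Dv(\phi)T(\ov+z')$. This proves (iii), and also (i) and
(ii) for a single step.

It remains to join $z$ to $z'$ by steps inside the intersection $X$ of their
class with $B_\geq$, respectively $B_>$. The set $X\subset\cZ$ is defined by
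inequalities of the form $z_b-z_a\geq m_{ba}$. There is one for each relation
$b\to a$ between adjacent rows that the class satisfies, and one for an extra
arrow $(k,i)\to(k,j)$. These arrows form no directed cycle, because a cycle
would contain a strict inequality. If $z\neq z'$, we may assume by symmetry that
$z_a<z'_a$ for some $a$. Choose such an $a$ that receives no arrow from another
such position. For every arrow $b\to a$ we then have
$z_b-z_a-1\geq z'_b-z'_a\geq m_{ba}$. So $z+\delta^a\in X$, and induction on
$\sum_a|z_a-z'_a|$ finishes the proof.
\end{proof}

The set $\cC$ is \emph{maximal} for $T(\ov)$ if every relation satisfied by
$T(\ov)$ follows from a chain of relations in $\cC$.

\begin{theorem}\label{thm-GT}
The module $V_\cC(T(\ov))$ is a Gelfand-Tsetlin module with multiplicities at
most $2$, on which $\Gamma_q$ acts as in Lemma \ref{lem-Gamma}. It is
irreducible if $\cC$ is maximal for $T(\ov)$.
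\end{theorem}

\begin{proof}
There are finitely many $\sim$-classes, so $V$ is finitely generated by Lemma
\ref{lem-move}(i),(ii). Together with Lemma \ref{lem-Gamma} this gives the first
statement.

If $\cC$ is maximal, then $B$ is a single class. A nonzero submodule contains
some $T(\ov+z)$ by Lemma \ref{lem-Gamma}. By parts (i), (iii) and (ii) of Lemma
\ref{lem-move}, in this order, it contains every $T(\ov+z)$, then
$\D T(\ov+\delta^{ki})$, and then every $\D T(\ov+z)$.
\end{proof}

\section{Singular Gelfand-Tsetlin modules for $\gl_n$}

For $q=1$ put $[x]_1=x$ and $\Lambda=0$. Let $e_r=E_{r,r+1}$ and
$f_r=E_{r+1,r}$, and replace the last formula of \eqref{eq-GT} by
$E_{rr}T(L)=\mu_r(L)T(L)$. (Adding $1$ to all entries gives the normalization of
\cite{FRZ}.) Now $p=x-y$, and $\Dv(\psi)$ is the value of
$\frac12(\partial_x-\partial_y)\psi$ at $\ov$. We recover
\cite[Theorem 5.1]{FRZ3}.

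\begin{theorem}\label{thm-gl}
With these conventions, Theorems \ref{thm-rel}, \ref{thm-main} and \ref{thm-GT}
hold for $U(\gl_n)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm-generic} holds by \cite[\S2.3]{DFO}. The monomials of the Serre
presentation of $U(\gl_n)$ involve the same words in $e_r,f_r$ as those of
\eqref{eq-def}. So the proofs of Theorems \ref{thm-rel} and \ref{thm-main} are
unchanged.

By \cite[Theorem 5.3]{FRZ}, Theorem \ref{thm-eigen} holds with
$\gamma_{rs}(L)=\mathsf e_s(l_{r1},\dots,l_{rr})$ for suitable generators of the
Gelfand-Tsetlin subalgebra. In the proof of Lemma \ref{lem-Gamma} use $c_{k2}$
instead of $c_{k1}$, noting that
$\Dv(\gamma_{k2}(v+z))=\frac12(z_{kj}-z_{ki})$. The rest of the proof of Theorem
\ref{thm-GT} is the same.
\end{proof}

\end{document}
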